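\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}

\newcommand\ddeg{\operatorname{ddeg}}
\newcommand\Add{\operatorname{Add}}
\newcommand\Rem{\operatorname{Rem}}
\newcommand\Des{\operatorname{Des}}
\newcommand\cm{\operatorname{cm}}
\newcommand\EE{\mathbb{E}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\MM{\mathcal{M}}
\newcommand\PP{\mathcal{P}}
\newcommand\la{\lambda}
\newcommand\ma{\mathsf a}
\newcommand\bw{\bar w}
\newcommand\bl{\bar\ell}

\title[Balanced shapes and the CDE property]{Balanced shapes and the CDE property:\\
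a counterexample and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite poset has coincidental down-degree expectations (CDE) if its average
down-degree is unchanged when each element is weighted by the number of maximal
chains through it. Balanced Young diagrams give CDE lower intervals of Young's
lattice, and Hopkins conjectured that no other diagram does. We disprove this
conjecture: the shape $(18,7,6)$ is CDE and is not balanced. We then show that
the conjectured classification becomes true after a deformation. We prove the
product formula conjectured by Kim, Schlosser and Yoo for an $\ma;q$-analogue of
the uniform expectation, and we define a matching analogue of the maximal chain
expectation. The two analogues agree if and only if the shape is balanced. This
holds for generic $q$ and for every positive rational $q\ne1$.
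\end{abstract}

\maketitle

%--------------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------------

The coincidental down-degree expectations (CDE) property of Reiner, Tenner and
Yong \cite{RTY} grew out of a computation of the genera of Brill--Noether curves
\cite{CMPT}. Several families of lower intervals in Young's lattice and in the
shifted Young's lattice are now known to have it \cite{CHHM,Hop,KSY}. The
remaining problem is to decide whether these families are the only ones. For
ordinary shapes Hopkins \cite{Hop} conjectured that they are. In this paper we
show that his conjecture is false, and that its $\ma;q$-analogue is true.

We begin with the definitions. The \emph{down-degree} $\ddeg(x)$ of an element
$x$ of a finite poset counts the elements that $x$ covers. Write $X$ for the
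down-degree of a uniformly random element. Write $Y$ for the down-degree of an
element chosen with probability proportional to the number of maximal chains
through it. The poset is \emph{CDE} if $\EE(X)=\EE(Y)$.

Throughout, $\la$ is a nonempty partition of size $n$, with first part $w$ and
with $\ell$ parts. The poset under study is the interval $[\emptyset,\la]$ of
Young's lattice. By \cite[Corollary~3.7]{RTY},
\[
\EE(Y)=\frac{f^\la(+1)}{(n+1)f^\la},
\]
where $f^\la$ counts the standard Young tableaux and $f^\la(+1)$ the standard
barely set-valued tableaux of shape $\la$.

Suppose that $\la$ has $r$ distinct parts. Then there are $r+1$ cells that can
be added to $\la$. We list them from top to bottom as $u_k=(i_k+1,j_k+1)$,
$0\le k\le r$, so that
\begin{equation}\label{eq:mono}
0=i_0<i_1<\dots<i_r=\ell,\qquad w=j_0>j_1>\dots>j_r=0 .
\end{equation}
The point $(i_k,j_k)$ is the top left vertex of $u_k$. We call it a
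\emph{corner} of $\la$, and we define its \emph{displacement} by
\[
\delta_k=wi_k+\ell j_k-w\ell .
\]
Always $\delta_0=\delta_r=0$. The shape $\la$ is \emph{balanced} if all
displacements vanish, that is, if all corners lie on one line. Chan, Haddadan,
Hopkins and Moci proved the following.

\begin{thm}\cite[Corollary~3.8]{CHHM}\label{thm:CHHM}
If $\la$ is balanced, then $\EE(X)=\EE(Y)=w\ell/(w+\ell)$.
\end{thm}

Hopkins \cite[Remark~3.7]{Hop} verified the converse for all $n\le30$. It is
recorded as Conjecture~1.2 in \cite{KSY}.

\begin{conj}\label{conj:Hop}
The interval $[\emptyset,\la]$ is CDE if and only if $\la$ is balanced.
\end{conj}

Our first result refutes this conjecture.

\begin{thm}\label{thm:counter}
Let $t$ be a positive integer and $\la=(3t,t+1,t)$. Then
\[
\EE(Y)-\EE(X)=\frac{3(t-1)(2t-1)(t-6)}{4t(t+3)(7t^2+29t+6)} .
\]
In particular, the interval below the unbalanced shape $\la=(18,7,6)$ is CDE,
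with
\[
\EE(X)=\EE(Y)=\frac{1241}{504}.
\]
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.45]
\draw (0,2) grid (18,3);
\draw (0,1) grid (7,2);
\draw (0,0) grid (6,1);
\draw[dashed] (0,0)--(18,3);
\filldraw (0,0) circle (4pt) (6,1) circle (4pt) (7,2) circle (4pt) (18,3) circle (4pt);
\end{tikzpicture}
\caption{The shape $(18,7,6)$ and its four corners. One corner is off the line.}
\label{fig:counter}
\end{figure}

See Figure~\ref{fig:counter}. This shape has size $31$, so by Hopkins's
computation no counterexample has fewer cells. The next theorem shows that no
counterexample has fewer rows, or fewer distinct parts.

\begin{thm}\label{thm:two}
If $\la$ has exactly two distinct parts, then $\EE(Y)-\EE(X)$ has the same sign
as $\delta_1$. Hence Conjecture~\ref{conj:Hop} holds for shapes with at most two
distinct parts.
\end{thm}

Theorem~\ref{thm:counter} raises the question of which version of the CDE
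property does single out the balanced shapes. An answer comes from the
$\ma;q$-weights used by Kim, Schlosser and Yoo \cite[Appendix~A]{KSY}. For an
integer $m$ put
\[
W_{\ma;q}(m)=\frac{1-\ma q^{1+2m}}{1-\ma q}\,q^{-m},\qquad
[m]_{\ma;q}=\frac{(1-q^m)(1-\ma q^m)}{(1-q)(1-\ma q)}\,q^{1-m}.
\]
With $d=\gcd(w,\ell)$, set
\[
\bw=\frac wd,\qquad \bl=\frac\ell d,\qquad \sigma=\frac{w\ell}d,\qquad
\tau=\frac{w+\ell}d .
\]
Let $\Rem(\mu)$ be the set of cells that can be removed from a partition $\mu$.
For $Z\in\{X,Y\}$ we specify below a finite multiset $\MM_Z$ of pairs $(\mu,e)$,
with $\mu\subseteq\la$ and $e$ an integer, and we define
\begin{equation}\label{eq:defE}
\EE_{\ma;q}(Z)=
\frac{\displaystyle\sum_{(\mu,e)\in\MM_Z}\ \sum_{(i,j)\in\Rem(\mu)}
W_{\ma q^{\tau};q}\bigl(\bw(i-1)+\bl(e-1)\bigr)}
{\displaystyle\sum_{(\mu,e)\in\MM_Z}W_{\ma q^{\sigma};q}(\bl e)} .
\end{equation}
The choice
\[
\MM_X=\{(\mu,|\mu|):\mu\subseteq\la\}
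\]
gives the expectation $\EE_{\ma;q}(X)$ of \cite[Definition~A.1]{KSY}. Those
authors proposed the following product formula.

\begin{conj}\cite[Conjecture~A.2]{KSY}\label{conj:KSY}
If $\la$ is balanced, then
$\EE_{\ma;q}(X)=[\sigma]_{\ma q^\tau;q}\big/[\tau]_{\ma q^\sigma;q}$.
\end{conj}

They left open how to deform $\EE(Y)$. For this we use a statistic of Hopkins,
Lazar and Linusson \cite{HLL}. Let $T$ be a standard Young tableau of shape
$\la$, and let $\Des(T)$ be the set of $b$ such that $b+1$ lies in a higher row
of $T$ than $b$. For $0\le m\le n$, let $T_{\le m}$ be the shape occupied by
$1,\dots,m$, and put
\[
\cm(T,m)=n-m+\sum_{\substack{b\in\Des(T)\\ b<m}}(n+1-b)
+\sum_{\substack{b\in\Des(T)\\ b>m}}(n-b).
\]
We take $\MM_Y$ to consist of the pairs $\bigl(T_{\le m},\,n-\cm(T,m)\bigr)$,
one for each $(T,m)$. Standard Young tableaux are the maximal chains of
$[\emptyset,\la]$, and $W_{\ma;1}(m)=1$. Hence at $q=1$ the two expressions
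\eqref{eq:defE} become $\EE(X)$ and $\EE(Y)$.

Our second main result proves Conjecture~\ref{conj:KSY}, its converse, and the
$\ma;q$-analogue of Conjecture~\ref{conj:Hop}.

\begin{thm}\label{thm:main}
Let $\ma$ be an indeterminate. Let $q$ be either another indeterminate or a
positive rational number different from $1$. For every nonempty partition $\la$
the following are equivalent.
\begin{enumerate}
\item The shape $\la$ is balanced.
\item $\EE_{\ma;q}(X)=\EE_{\ma;q}(Y)$.
\item $\EE_{\ma;q}(X)=[\sigma]_{\ma q^\tau;q}\big/[\tau]_{\ma q^\sigma;q}$.
\item $\EE_{\ma;q}(Y)=[\sigma]_{\ma q^\tau;q}\big/[\tau]_{\ma q^\sigma;q}$.
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:counter}, statement (2) does not imply (1) at $q=1$. So
$q=1$ is the only positive rational value at which the classification fails.

One can also strengthen the CDE property without deforming it. For $M\ge1$,
choose a multichain $\mu^1\subseteq\dots\subseteq\mu^M$ in $[\emptyset,\la]$
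uniformly, and then choose one of its $M$ terms uniformly. The interval is
\emph{mCDE} if the expected down-degree of the chosen term does not depend on
$M$. By \cite[Proposition~2.4]{Hop} this agrees with the definition in
\cite{RTY}. For these intervals mCDE implies CDE. Our last result shows that the
converse fails already in Young's lattice.

\begin{thm}\label{thm:mCDE}
If $[\emptyset,\la]$ is mCDE, then $\EE(X)=w\ell/(w+\ell)$. If no two corners of
$\la$ have displacements of opposite signs, then $[\emptyset,\la]$ is mCDE if
and only if $\la$ is balanced. In particular, $[\emptyset,(18,7,6)]$ is CDE but
not mCDE.
\end{thm}

All the proofs reduce an expectation to the probabilities that the cells $u_k$
can be added to a random subshape. At $q=1$ this reduction is due to Chan,
Haddadan, Hopkins and Moci \cite{CHHM}. The $q$-version of their toggle symmetry
comes from \cite{DHPP,HLL}, where it is applied to rectangles and other
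minuscule posets. The new points are that the two corner probabilities can
coincide at a displaced corner when $q=1$, and that for the other values of $q$
the last displaced corner dominates in a non-archimedean absolute value.

Three questions are not settled here. We know only one counterexample up to
conjugation, and we do not know whether there are infinitely many. We do not
know whether every mCDE shape is balanced. The shifted version of the
conjecture, \cite[Conjecture~1.6]{KSY}, also remains open.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the results
on reverse plane partitions that we use. Section~\ref{sec:corner} expresses the
expectations through corner probabilities. Theorems~\ref{thm:counter} and
\ref{thm:two} are proved in Section~\ref{sec:small}, Theorem~\ref{thm:main} in
Section~\ref{sec:aq}, and Theorem~\ref{thm:mCDE} in Section~\ref{sec:multi}.

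%--------------------------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%--------------------------------------------------------------------------

In this section we fix notation and state three known results. We write
$(p;p)_m=(1-p)(1-p^2)\cdots(1-p^m)$.

The cell in row $i$ and column $j$ is denoted by $(i,j)$. For a partition $\mu$,
let $\Add(\mu)$ be the set of all cells that can be added to $\mu$, whether or
not they lie in $\la$. If $\mu\subseteq\la$, then $\ddeg(\mu)=|\Rem(\mu)|$, and
every cell of $\Add(\mu)$ outside $\la$ is one of $u_0,\dots,u_r$. The hook
length of a cell $v$ of $\la$ is $h(v)$. Let $C_k$ be the set of cells of $\la$
in the row or the column of $u_k$. Then $|C_k|=i_k+j_k$.

A \emph{reverse plane partition} of shape $\la$ is a filling $\pi$ of $\la$ with
nonnegative integers that weakly increase along rows and down columns. The sum
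of its entries is $|\pi|$. The cells with entries at most $s$ form a partition,
which we denote by $\pi_{\le s}$.

\begin{prop}\cite[Theorem~7.22.1]{EC2}\label{prop:hook}
Summing over all reverse plane partitions of shape $\la$, we have
\[
H_\la(p):=\sum_\pi p^{|\pi|}=\prod_{v\in\la}\frac1{1-p^{h(v)}} .
\]
\end{prop}

The next statement is the fundamental lemma on $P$-partitions, for the labeling
of $\la$ row by row.

\begin{lem}\cite[Section~3.15]{EC1}\label{lem:compat}
For a standard Young tableau $T$ of shape $\la$ and a filling $\pi$ of $\la$,
let $\pi_b$ be the entry of $\pi$ in the cell where $T$ has $b$. The set of
reverse plane partitions of shape $\la$ is the disjoint union, over all $T$, of
the sets of integer fillings with
\[
0\le\pi_1\le\dots\le\pi_n\qquad\text{and}\qquad
\pi_b<\pi_{b+1}\ \text{ for all } b\in\Des(T).
\]
\end{lem}

The \emph{order polynomial} $\Omega_\la(x)$ is the polynomial such that
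$\Omega_\la(M+1)$ counts the reverse plane partitions of shape $\la$ with
entries at most $M$. Ferroni, Morales and Panova computed its lowest term.

\begin{prop}\cite[Proposition~4.1]{FMP}\label{prop:FMP}
We have
\[
\Omega_\la(x)=\frac{(w-1)!\,(\ell-1)!}{(w+\ell-1)!}\,x+O(x^2).
\]
\end{prop}

%--------------------------------------------------------------------------
\section{A formula for the expectations in terms of corners}\label{sec:corner}
%--------------------------------------------------------------------------

In this section we derive the identities on which all later computations rest.

\begin{defn}
Let $z$ be a nonzero element of a field $K$ of characteristic zero. A function
$\omega:[\emptyset,\la]\to K$ with nonzero sum is a \emph{$z$-toggle-symmetric
weight} if for every cell $u\in\la$,
\[
\sum_{\mu:\,u\in\Rem(\mu)}\omega(\mu)=z\sum_{\mu:\,u\in\Add(\mu)}\omega(\mu).
\]
We write $\EE_\omega[f]=\sum_\mu\omega(\mu)f(\mu)\big/\sum_\mu\omega(\mu)$. The
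\emph{corner probabilities} of $\omega$ are
\[
P_k=\sum_{\mu:\,u_k\in\Add(\mu)}\omega(\mu)\Big/\sum_\mu\omega(\mu),
\qquad 0\le k\le r .
\]
\end{defn}

\begin{prop}\label{prop:corner}
For every $z$-toggle-symmetric weight $\omega$, we have the following identities
of polynomials in $y$:
\begin{align}
\label{eq:row}
\sum_{k=0}^rP_k\,y^{i_k}&=1+(y-z^{-1})\,
\EE_\omega\Bigl[\sum_{(i,j)\in\Rem(\mu)}y^{i-1}\Bigr],\\
\label{eq:col}
\sum_{k=0}^rP_k\,y^{j_k}&=1+(y-z^{-1})\,
\EE_\omega\Bigl[\sum_{(i,j)\in\Rem(\mu)}y^{j-1}\Bigr].
\end{align}
\end{prop}

\begin{proof}
A cell can always be added to the first row of a partition $\mu$. For $i\ge1$, a
cell can be added to row $i+1$ exactly when one can be removed from row $i$.
Therefore
\[
\sum_{(i,j)\in\Add(\mu)}y^{i-1}=1+y\sum_{(i,j)\in\Rem(\mu)}y^{i-1}.
\]
Apply $\EE_\omega$, and let $D$ be the expectation appearing in \eqref{eq:row}.
The right side becomes $1+yD$. On the left side, the cells of $\la$ contribute
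$z^{-1}D$ by toggle symmetry, and the cell $u_k$ contributes $P_ky^{i_k}$. This
proves \eqref{eq:row}. The same argument with columns proves \eqref{eq:col}.
\end{proof}

For $z=1$ we recover the formula of \cite{CHHM} for ordinary shapes.

\begin{cor}\label{cor:CHHM}
For every $1$-toggle-symmetric weight $\omega$,
\[
(w+\ell)\,\EE_\omega[\ddeg]=w\ell+\sum_{k=1}^{r-1}\delta_kP_k .
\]
\end{cor}

\begin{proof}
Putting $y=1$ in \eqref{eq:row} gives $\sum_kP_k=1$. Differentiating
\eqref{eq:row} and \eqref{eq:col} at $y=1$ gives
$\EE_\omega[\ddeg]=\sum_kP_ki_k=\sum_kP_kj_k$. Hence
\[
(w+\ell)\,\EE_\omega[\ddeg]=\sum_kP_k(wi_k+\ell j_k)=w\ell+\sum_k\delta_kP_k .
\qedhere
\]
\end{proof}

Next we check that the weights of interest are toggle-symmetric. This is known
from \cite{CHHM,HLL}. We include the short proofs, because the same description
yields the corner probabilities. For $M\in\{1,2,\dots\}\cup\{\infty\}$, let
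$\PP_M$ be the set of pairs $(\pi,s)$, where $\pi$ is a reverse plane partition
of shape $\la$ with entries at most $M$, and $s$ is an integer with $0\le s<M$.

\begin{lem}\label{lem:toggle}
For each $u\in\la$ there is a bijection from the pairs $(\pi,s)\in\PP_M$ with
$u\in\Rem(\pi_{\le s})$ to those with $u\in\Add(\pi_{\le s})$ that increases
$|\pi|+s$ by one.
\end{lem}

\begin{proof}
Fix all entries of $\pi$ except the entry $c$ in $u$. Let $\alpha$ be the
largest entry directly above or directly left of $u$, with $\alpha=0$ if there
is none. Let $\beta$ be the smallest entry directly below or directly right of
$u$, with $\beta=M$ if there is none. The pairs with $u\in\Rem(\pi_{\le s})$ are
given by $\alpha\le c\le s<\beta$. Those with $u\in\Add(\pi_{\le s})$ are given
by $\alpha\le s<c\le\beta$. The map $(c,s)\mapsto(s+1,c)$ is a bijection between
these two sets.
\end{proof}

For $Z\in\{X,Y\}$ and an indeterminate $z$, define
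\[
\omega_Z(\mu)=\sum_{e:\,(\mu,e)\in\MM_Z}z^e ,
\]
and let $P_k^Z$ be the corner probabilities of $\omega_Z$. Thus
$\omega_X(\mu)=z^{|\mu|}$. At $z=1$ these weights give the distributions of $X$
and $Y$.

\begin{prop}\label{prop:weights}
The weights $\omega_X$ and $\omega_Y$ are $z$-toggle-symmetric. Moreover, with
$p=z^{-1}$,
\begin{align}
\label{eq:Theta}
\sum_\mu\omega_Y(\mu)&=z^n\,\Theta(p),\qquad\text{where}\quad
\Theta(p):=\sum_{T,m}p^{\cm(T,m)}
=\frac{(p;p)_{n+1}}{(1-p)\prod_{v\in\la}(1-p^{h(v)})},\\
\label{eq:PY}
P_k^Y&=\prod_{v\in C_k}\frac{1-p^{h(v)}}{1-p^{h(v)+1}} .
\end{align}
\end{prop}

\begin{proof}
For $\omega_X$, toggle symmetry follows from the bijection
$\mu\mapsto\mu\cup\{u\}$.

For $\omega_Y$, fix $\mu\subseteq\la$ with $|\mu|=m$. By
Lemma~\ref{lem:compat}, a pair $(\pi,s)\in\PP_\infty$ with $\pi_{\le s}=\mu$ is
the same thing as a tableau $T$ with $T_{\le m}=\mu$ together with a sequence
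\[
0\le\pi_1\le\dots\le\pi_m\le s<\pi_{m+1}\le\dots\le\pi_n
\]
in which $\pi_b<\pi_{b+1}$ for all $b\in\Des(T)\setminus\{m\}$. Each required
strict inequality raises the least possible sum by the number of terms to its
right. These contributions add up to $\cm(T,m)$. So for fixed $T$ the generating
function of the sequences is $p^{\cm(T,m)}/(p;p)_{n+1}$, and
\begin{equation}\label{eq:omegaY}
\omega_Y(\mu)=z^n\,(p;p)_{n+1}
\sum_{\substack{(\pi,s)\in\PP_\infty\\ \pi_{\le s}=\mu}}p^{|\pi|+s}.
\end{equation}
Toggle symmetry now follows from Lemma~\ref{lem:toggle}.

The sum of $p^{|\pi|+s}$ over all of $\PP_\infty$ is $H_\la(p)/(1-p)$, which
gives \eqref{eq:Theta} by Proposition~\ref{prop:hook}. Finally,
$u_k\in\Add(\pi_{\le s})$ holds exactly when writing $s$ in $u_k$ extends $\pi$
to a reverse plane partition of shape $\la\cup\{u_k\}$. Hence
\[
P_k^Y=(1-p)\,H_{\la\cup\{u_k\}}(p)\big/H_\la(p).
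\]
Adding $u_k$ creates one hook of length $1$ and lengthens the hook of each cell
of $C_k$ by one. This gives \eqref{eq:PY}.
\end{proof}

The weights $\omega_Z$ are Laurent polynomials in $z$, so we may set $z=1$. Then
\eqref{eq:PY} becomes
\begin{equation}\label{eq:PY1}
P_k^Y=\prod_{v\in C_k}\frac{h(v)}{h(v)+1}
=\frac{f^{\la\cup\{u_k\}}}{(n+1)f^\la},
\end{equation}
the transition probability of Kerov \cite{Kerov}.

%--------------------------------------------------------------------------
\section{Shapes with two or three distinct parts}\label{sec:small}
%--------------------------------------------------------------------------

In this section $z=1$, and $R(\la)$ is the number of partitions contained in
$\la$. The shapes in Theorems~\ref{thm:counter} and \ref{thm:two} have at most
one displaced corner. By Corollary~\ref{cor:CHHM} it is enough to compare
$P_1^X$ with $P_1^Y$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
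The corners of $\la=(3t,t+1,t)$ are $(0,3t)$, $(1,t+1)$, $(2,t)$ and $(3,0)$.
Thus $\delta_1=-3(t-1)$ and $\delta_2=0$. Corollary~\ref{cor:CHHM} gives
\begin{equation}\label{eq:EZ}
\EE(Z)=\frac{3t-(t-1)P_1^Z}{t+1},\qquad Z\in\{X,Y\}.
\end{equation}

Sorting the partitions $\mu\subseteq\la$ by $b=\mu_2$, we find
\[
R(\la)=\sum_{b=0}^{t}(b+1)(3t+1-b)+2t(t+1)=\frac{(t+1)(7t^2+29t+6)}6 .
\]
The cell $u_1=(2,t+2)$ can be added to $\mu$ exactly when $\mu_1\ge t+2$ and
$\mu_2=t+1$. There are $(2t-1)(t+1)$ such $\mu$, so
\[
P_1^X=\frac{6(2t-1)}{7t^2+29t+6}.
\]

The set $C_1$ consists of the cell $(1,t+2)$, of hook length $2t-1$, and the
cells of the second row, of hook lengths $t+2,t+1,\dots,3$ and $1$. By
\eqref{eq:PY1},
\[
P_1^Y=\frac{2t-1}{2t}\cdot\frac3{t+3}\cdot\frac12=\frac{3(2t-1)}{4t(t+3)} .
\]
Since $8t(t+3)-(7t^2+29t+6)=(t+1)(t-6)$, we obtain
\[
P_1^X-P_1^Y=\frac{3(2t-1)(t+1)(t-6)}{4t(t+3)(7t^2+29t+6)} .
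\]
By \eqref{eq:EZ}, multiplying this by $(t-1)/(t+1)$ gives $\EE(Y)-\EE(X)$.

For $t=6$ we have $\delta_1=-15\ne0$ and $P_1^X=P_1^Y=11/72$. Both expectations
then equal $(18-55/72)/7=1241/504$.
\end{proof}

\begin{remark}
The counterexample can also be checked without Section~\ref{sec:corner}. There
are $504$ partitions $\mu\subseteq(18,7,6)$. Among them $35$ have $\mu_1=\mu_2$,
$112$ have $\mu_2=\mu_3$, and $124$ have $\mu_3=0$. Hence
\[
\EE(X)=\frac{3\cdot504-35-112-124}{504}=\frac{1241}{504}.
\]
On the other hand, \cite[Corollary~3.11 and Remark~3.13]{RTY} gives
\[
f^\la(+1)=18f^{(19,7,6)}+7f^{(18,8,6)}+6f^{(18,7,7)} .
\]
By the hook-length formula,
\[
\EE(Y)=18\cdot\frac{65}{1176}+7\cdot\frac{11}{72}+6\cdot\frac{13}{196}
=\frac{1241}{504}.
\]
\end{remark}

With only two distinct parts, the two corner probabilities never coincide.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $(i,j)=(i_1,j_1)$, so that $\la=(w^i,j^{\ell-i})$. The hook lengths in
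column $j+1$ are the $i$ consecutive integers starting at $w-j$. Those in row
$i+1$ are the $j$ consecutive integers starting at $\ell-i$. Hence
\eqref{eq:PY1} telescopes to
\[
P_1^Y=\frac{w-j}{w-j+i}\cdot\frac{\ell-i}{\ell-i+j}.
\]
The cell $u_1$ can be added to $\mu$ exactly when $\mu_i\ge j+1$ and
$\mu_{i+1}=j$. Therefore
\[
R(\la)\,P_1^X=\binom{w-j-1+i}{i}\binom{\ell-i-1+j}{j}
=P_1^Y\binom{w-j+i}{i}\binom{\ell-i+j}{j}.
\]
The last product of binomial coefficients counts the $\mu\subseteq\la$ that
contain the rectangle $(j^i)$. The empty partition is not one of them, so
$P_1^X<P_1^Y$. By Corollary~\ref{cor:CHHM},
\[
(w+\ell)\bigl(\EE(Y)-\EE(X)\bigr)=\delta_1(P_1^Y-P_1^X),
\]
which has the sign of $\delta_1$. A shape with one distinct part is a rectangle,
which is balanced, and is CDE by Theorem~\ref{thm:CHHM}.
\end{proof}

%--------------------------------------------------------------------------
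\section{The $\ma;q$-analogue of the CDE property}\label{sec:aq}
%--------------------------------------------------------------------------

In this section we prove Theorem~\ref{thm:main}. We put $z=q^{\bl}$ and regard
$P_k^Z=P_k^Z(q)$ as a rational function of $q$. For $Z\in\{X,Y\}$ define
\[
R_Z(q)=\sum_{(\mu,e)\in\MM_Z}q^{\bl e},\qquad
E_Z(q)=\frac1{R_Z(q)}\sum_{(\mu,e)\in\MM_Z}\ \sum_{(i,j)\in\Rem(\mu)}
q^{\bw(i-1)+\bl(e-1)},
\]
and
\[
S_Z(q)=\sum_{k=0}^rP_k^Z(q)\bigl(q^{\bw i_k}-q^{\sigma-\bl j_k}\bigr),\qquad
B(q)=\frac{1-q^\sigma}{1-q^\tau}.
\]
None of these functions has a pole at a positive number $q\ne1$. Observe that
\begin{equation}\label{eq:obs}
\bw i_k-(\sigma-\bl j_k)=\delta_k/d
\qquad\text{and}\qquad B(q^{-1})=q^{\tau-\sigma}B(q).
\end{equation}
In particular, only displaced corners contribute to $S_Z$.

The first lemma is a $q$-analogue of Corollary~\ref{cor:CHHM}. Together with
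\eqref{eq:PY}, it gives an explicit formula for $E_Y(q)$ for every shape.

\begin{lem}\label{lem:ES}
For $Z\in\{X,Y\}$,
\[
E_Z(q)=B(q)-\frac{S_Z(q)}{1-q^\tau}.
\]
\end{lem}

\begin{proof}
Take $\omega=\omega_Z$ and $y=q^{\bw}$ in \eqref{eq:row}. The expectation there
equals $zE_Z(q)$, and $yz=q^\tau$. Hence
\[
\sum_kP_k^Z\,q^{\bw i_k}=1-(1-q^\tau)E_Z(q).
\]
Taking $y=z^{-1}$ in \eqref{eq:col} gives
$\sum_kP_k^Z\,q^{\sigma-\bl j_k}=q^\sigma$. Now subtract.
\end{proof}

The second lemma isolates the dependence on $\ma$.

\begin{lem}\label{lem:Phi}
Put $\rho_Z=R_Z(q)/R_Z(q^{-1})$ and
\[
\Phi_Z(\ma)=\frac{E_Z(q^{-1})-\ma q^{\tau+1}\rho_ZE_Z(q)}{1-\ma q^{\sigma+1}\rho_Z}.
\]
Then
\[
\EE_{\ma;q}(Z)=\frac{1-\ma q^{\sigma+1}}{1-\ma q^{\tau+1}}\,\Phi_Z(\ma)
\qquad\text{and}\qquad
\frac{[\sigma]_{\ma q^\tau;q}}{[\tau]_{\ma q^\sigma;q}}
=\frac{1-\ma q^{\sigma+1}}{1-\ma q^{\tau+1}}\,B(q^{-1}).
\]
\end{lem}

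\begin{proof}
Since $W_{\ma;q}(m)=(q^{-m}-\ma q\cdot q^m)/(1-\ma q)$, the numerator and the
denominator of \eqref{eq:defE} are
\[
\frac{E_Z(q^{-1})R_Z(q^{-1})-\ma q^{\tau+1}E_Z(q)R_Z(q)}{1-\ma q^{\tau+1}}
\qquad\text{and}\qquad
\frac{R_Z(q^{-1})-\ma q^{\sigma+1}R_Z(q)}{1-\ma q^{\sigma+1}} .
\]
This gives the first formula. The second follows from the definition of
$[m]_{\ma;q}$, after the factor $1-\ma q^{\sigma+\tau}$ is canceled.
\end{proof}

The third lemma rules out any cancellation between displaced corners.

\begin{lem}\label{lem:nonzero}
Let $q$ be an indeterminate or a positive rational number different from $1$,
and suppose that $\la$ is not balanced. Then the following hold.
\begin{enumerate}
\item[(a)] For each $Z\in\{X,Y\}$, at least one of $S_Z(q)$ and $S_Z(q^{-1})$ is
nonzero.
\item[(b)] $S_Y(q)+q^\sigma S_Y(q^{-1})\ne0$.
\item[(c)] $\rho_X\ne\rho_Y$.
\end{enumerate}
\end{lem}

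\begin{proof}
The field $\QQ(q)$ has a non-archimedean absolute value $\|\cdot\|$ with
$\|q\|\ne1$. For an indeterminate $q$ take $\|f\|=2^{\deg f}$. For rational $q$
take the absolute value attached to a prime that divides the numerator or the
denominator of $q$. Each of the three claims is unchanged when $q$ is replaced
by $q^{-1}$, so we may assume $\|q\|>1$, and hence $\|z\|>1$. For a polynomial
$f$ with integer coefficients, we then have $\|f(z)\|=\|z\|^{\deg f}$ if $f$ is
monic, and $\|f(z^{-1})\|=1$ if $f$ has constant term $1$.

(a) Since $u_k\in\Add(\la)$, the function $P_k^X$ is a quotient of two monic
polynomials in $z$ of degree $n$. So $\|P_k^X(q)\|=1$. By \eqref{eq:PY}, also
$\|P_k^Y(q)\|=1$. Thus the $k$th term of $S_Z(q)$ is zero if $\delta_k=0$, and
otherwise has absolute value $\|q\|^{m_k}$, where
\[
m_k=\max(\bw i_k,\ \sigma-\bl j_k).
\]
By \eqref{eq:mono}, both arguments of the maximum increase strictly with $k$.
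Hence $m_k$ increases strictly. The term of the last displaced corner is
therefore strictly larger in absolute value than every other term, and
$S_Z(q)\ne0$.

(b) Replacing $q$ by $q^{-1}$ multiplies each of the $i_k+j_k$ factors in
\eqref{eq:PY} by $z^{-1}$. So
$P_k^Y(q^{-1})=q^{-\bl(i_k+j_k)}P_k^Y(q)$. Using $\tau=\bw+\bl$, we get
\[
q^\sigma S_Y(q^{-1})
=-\sum_{k}P_k^Y(q)\,q^{-\tau i_k}\bigl(q^{\bw i_k}-q^{\sigma-\bl j_k}\bigr),
\]
and therefore
\[
S_Y(q)+q^\sigma S_Y(q^{-1})
=\sum_{k}P_k^Y(q)\,(1-q^{-\tau i_k})\bigl(q^{\bw i_k}-q^{\sigma-\bl j_k}\bigr).
\]
A displaced corner has $i_k\ge1$, so $\|1-q^{-\tau i_k}\|=1$. The nonzero terms
thus have the same absolute values as in (a), and the sum is nonzero.

(c) The polynomial $\sum_{\mu\subseteq\la}z^{|\mu|}$ is monic of degree $n$ and
has constant term $1$. Hence $\|\rho_X\|=\|z\|^n$. By \eqref{eq:Theta}, $\Theta$
is monic with constant term $1$, and $\rho_Y=z^{2n}\Theta(z^{-1})/\Theta(z)$.
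Hence $\|\rho_Y\|=\|z\|^{2n-\deg\Theta}$. An unbalanced shape is neither a row
nor a column, so it has a standard Young tableau $T$ with
$\Des(T)\ne\emptyset$. Then $\deg\Theta\ge\cm(T,0)>n$, and
$\|\rho_Y\|<\|\rho_X\|$.
\end{proof}

We can now prove the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\la$ is balanced. Then $S_Z=0$ by \eqref{eq:obs}, so $E_Z=B$ by
Lemma~\ref{lem:ES}. Since $q^\tau B(q)=q^\sigma B(q^{-1})$, we get
\[
\Phi_Z(\ma)=\frac{B(q^{-1})-\ma q^{\sigma+1}\rho_ZB(q^{-1})}
{1-\ma q^{\sigma+1}\rho_Z}=B(q^{-1}).
\]
By Lemma~\ref{lem:Phi}, statements (3) and (4) hold, and hence so does (2).

Now suppose that $\la$ is not balanced. If (3) or (4) held, then
$\Phi_Z(\ma)=B(q^{-1})$ for the corresponding $Z$. Clearing the denominator and
comparing the coefficients of $\ma^0$ and $\ma^1$ would give
$E_Z(q^{-1})=B(q^{-1})$ and $E_Z(q)=B(q)$. By Lemma~\ref{lem:ES} this means
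$S_Z(q^{-1})=S_Z(q)=0$, contrary to Lemma~\ref{lem:nonzero}(a).

If (2) held, then $\Phi_X(\ma)=\Phi_Y(\ma)$. By Lemma~\ref{lem:nonzero}(c), the
denominator of $\Phi_X$ does not vanish at $\ma=q^{-\sigma-1}\rho_Y^{-1}$. The
denominator of $\Phi_Y$ does vanish there, so its numerator must vanish too.
That is,
\begin{equation}\label{eq:recip}
E_Y(q^{-1})=q^{\tau-\sigma}E_Y(q).
\end{equation}
By Lemma~\ref{lem:ES} and \eqref{eq:obs},
\[
E_Y(q^{-1})-q^{\tau-\sigma}E_Y(q)
=\frac{q^{\tau-\sigma}}{1-q^\tau}\bigl(S_Y(q)+q^\sigma S_Y(q^{-1})\bigr).
\]
So \eqref{eq:recip} contradicts Lemma~\ref{lem:nonzero}(b).
\end{proof}

\begin{exam}
Let $\la=(18,7,6)$. Then $(\bw,\bl,\sigma,\tau)=(6,1,18,7)$ and
$S_Z(q)=(q^6-q^{11})P_1^Z(q)$. The smallest partition to which $u_1=(2,8)$ can
be added is $(8,7)$, so $P_1^X(q)=q^{15}+O(q^{16})$. By \eqref{eq:PY},
\[
P_1^Y(q)=q^8\,\frac{(1-q)(1-q^3)(1-q^{11})}{(1-q^2)(1-q^9)(1-q^{12})}.
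\]
These are different rational functions, although both take the value $11/72$ at
$q=1$.
\end{exam}

%--------------------------------------------------------------------------
\section{Down-degree expectations for multichains}\label{sec:multi}
%--------------------------------------------------------------------------

In this section we return to $z=1$ and prove Theorem~\ref{thm:mCDE}. The idea is
to continue the expectation, as a rational function of the length $M$ of the
multichain, to $M=-1$.

\begin{proof}[Proof of Theorem~\ref{thm:mCDE}]
The map $\pi\mapsto(\pi_{\le0},\dots,\pi_{\le M-1})$ identifies reverse plane
partitions with entries at most $M$ with multichains having $M$ terms. So the
random term in the definition of mCDE is $\pi_{\le s}$, for a uniformly random
pair $(\pi,s)\in\PP_M$. Its distribution is $1$-toggle-symmetric by
Lemma~\ref{lem:toggle}.

We have $|\PP_M|=M\,\Omega_\la(M+1)$. The pairs with
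$u_k\in\Add(\pi_{\le s})$ correspond to the reverse plane partitions of shape
$\la\cup\{u_k\}$ with entries at most $M$ whose entry in $u_k$ is not $M$. Their
number is $\Omega_{\la\cup\{u_k\}}(M+1)-\Omega_\la(M+1)$. By
Corollary~\ref{cor:CHHM}, the expected down-degree is therefore
\[
\frac{w\ell+F(M+1)}{w+\ell},\qquad\text{where}\quad
F(x)=\sum_{k=1}^{r-1}\delta_k\,
\frac{\Omega_{\la\cup\{u_k\}}(x)-\Omega_\la(x)}{(x-1)\,\Omega_\la(x)} .
\]
If $\la$ is balanced, then $F=0$ and $[\emptyset,\la]$ is mCDE.

Suppose that $[\emptyset,\la]$ is mCDE. Then the rational function $F$ takes the
same value at $x=2,3,\dots$, so it is constant. For $1\le k\le r-1$, the shapes
$\la\cup\{u_k\}$ and $\la$ have the same first part and the same length. By
Proposition~\ref{prop:FMP}, each numerator in $F$ is divisible by $x^2$, while
$\Omega_\la(x)$ has a simple zero at $x=0$. Thus $F(0)=0$, and so $F=0$. The
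case $M=1$ now gives
\[
\EE(X)=\frac{w\ell}{w+\ell}\qquad\text{and}\qquad
\sum_{k=1}^{r-1}\delta_kP_k^X=0 .
\]
Every $P_k^X$ is positive. If no two displacements have opposite signs, it
follows that all of them vanish.

Finally, $(18,7,6)$ has exactly one displaced corner, so its interval is not
mCDE. It is CDE by Theorem~\ref{thm:counter}.
\end{proof}

\end{document}
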